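# The KMS spectrum of a rational map and a sharp criterion for symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomsen determined the KMS states of the conformal action for Collet–Eckmann quadratic polynomials. We determine the set of nonzero inverse temperatures for every rational map. For backward contracting polynomials $z^\ell+c$ we find all the KMS states at these temperatures, and give a necessary and sufficient condition for symmetry breaking. We then construct quadratic polynomials with a new intermediate phase, in which symmetry breaking is delayed to any prescribed inverse temperature $b>2$.

## 1. Introduction

Let $R$ be a rational map of degree $d\ge2$ with Julia set $J$. A *local transfer* is a local conformal map $\eta$, restricted to $J$, such that $R^a=R^b\circ\eta$ for some $a,b$. Thomsen [T1] builds an étale groupoid $G$ over $J$ from the germs of local transfers. The cocycle $\log|\eta'|$ defines the *conformal action* on $C_r^*(G)$. As in [T1], we always take $\beta\neq0$. Put
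$$\operatorname{Spec}(R)=\{\beta\ne0:\text{ the conformal action has a $\beta$-KMS state}\}.$$

Let $\delta\in(0,2]$ be the *hyperbolic dimension*, the supremum of the Hausdorff dimensions of the compact invariant expanding subsets of $J$. For $f(z)=z^\ell+c$, $\ell\ge2$, write
$$D_n=|(f^n)'(c)|.$$

### Previous results

Thomsen's phase transition theorem [T1, Theorem 6.2] concerns $z^2+c$ with $0\in J$ and $D_n$ growing exponentially, and $\beta>0$. Here $\delta=\operatorname{HD}(J)$. There is no KMS state for $\beta<\delta$, and there is one for $\beta=\delta$. For $\beta>\delta$ there are none if $0$ is preperiodic, and two extremal ones otherwise. He notes an extension to Collet–Eckmann rational maps whose critical points in $J$ have equal valency.

The general theory ([N], [T1, Theorem 5.6], and later [C]) reduces such questions to finding quasi-invariant measures. It does not say for which $\beta$ these exist. The strongest results I know on the measures are the following.

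* McMullen [M2] describes the conformal measures of geometrically finite maps.
* Graczyk and Smirnov [GS] describe those of all exponents under a summability condition. For $z^\ell+c$ the condition is $\sum D_n^{-s}<\infty$ for some $s<\delta/(\delta+\ell)$. It leads to Thomsen's phase diagram.
* Przytycki and Rivera-Letelier [PR], and Rivera-Letelier and Shen [RS], settle the minimal exponent for topological Collet–Eckmann and backward contracting maps respectively.
* Prado [Pra] proves ergodicity, hence uniqueness for a given exponent, for classes of unimodal polynomials. Avila and Lyubich [AL] construct conformal measures of all exponents at least $\delta$ for Feigenbaum maps.

### New results

Recall that $R$ is *subhyperbolic* if it has no parabolic cycle and all its critical points in $J$ are preperiodic. All cycles in $J$ are then repelling. A $G$-orbit is *consistent* if $|\eta'(x)|=1$ whenever a local transfer $\eta$ fixes one of its points $x$.

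**Theorem A.** *For every rational map $R$ of degree at least $2$, exactly one of the following holds.*

1. *$R$ is subhyperbolic. Then $\operatorname{Spec}(R)=\{\delta\}$ and the KMS state is unique.*
2. *$G$ has a finite consistent orbit. Then $\operatorname{Spec}(R)=\mathbb R\setminus\{0\}$.*
3. *Neither of these holds. Then $\operatorname{Spec}(R)=[\delta,\infty)$.*

*For $\beta<\delta$, the extremal KMS states correspond to the pairs formed by a finite consistent orbit and a character of its isotropy group. Case 2 does not occur for $z^\ell+c$.*

Case 2 does occur for $z(1+z/2)^2$, by [T1, Remark 6.3]. Theorem A has no expansion hypothesis, so it covers Siegel, Cremer and infinitely renormalizable maps.

For the second theorem we assume condition (H) of §2: $0\in J$, and $f$ is backward contracting and expanding away from $0$. When $0\in J$, this holds if $\sum1/D_n<\infty$. It also holds if $D_n\to\infty$ at any rate, all cycles are repelling, and $f$ is at most finitely renormalizable.

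Let $\xi$ be Thomsen's symmetry, the automorphism that multiplies functions on $G$ by $\eta'(x)/|\eta'(x)|$.

**Theorem B.** *Let $f(z)=z^\ell+c$ satisfy (H), with $0$ not preperiodic. There is no $\beta$-KMS state for $\beta<\delta=\operatorname{HD}(J)$. If*
$$\beta>\delta\quad\text{and}\quad\sum_nD_n^{-\beta/\ell}<\infty,\tag{1}$$
*there are exactly $\ell$ extremal $\beta$-KMS states. They are purely atomic, and $\xi$ permutes them cyclically. For every other $\beta\ge\delta$ there is exactly one $\beta$-KMS state, and it is non-atomic.*

Theorems A and B together contain Thomsen's theorem. In the setting of Theorem B, his phase diagram holds **if and only if** $\sum D_n^{-s}<\infty$ for all $s>\delta/\ell$. Thus the Graczyk–Smirnov exponent $\delta/(\delta+\ell)$ is replaced by the exact one. The next theorem shows that the diagram can fail.

**Theorem C.** *For every $b\in(2,\infty)$ there is a quadratic polynomial satisfying (H) that has no $\beta$-KMS state for $\beta<\delta$, a unique and non-atomic one for $\delta\le\beta<b$, and exactly two extremal ones for $\beta\ge b$.*

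To my knowledge these theorems are new outside the special cases listed above. The literature is cited from memory.

## 2. Results used

Call a Borel probability measure $m$ on $J$ *$G$-conformal of exponent $\beta$* if
$$m(\eta(A))=\int_A|\eta'|^\beta\,dm$$
for every local transfer $\eta$ and every Borel subset $A$ of its domain. We use the spherical metric in §3 and the Euclidean metric afterwards. The choice is immaterial [T1, Lemma 5.1].

**(F1) KMS states** [T1, §§2, 4, 5].

* Points $x,y$ lie in the same $G$-orbit if and only if $R^ax=R^by$ and $\operatorname{val}(R^a,x)=\operatorname{val}(R^b,y)$ for some $a,b$.
* An orbit in $J$ is consistent if and only if its points are not preperiodic to a repelling cycle.
* A consistent orbit $Gx$ is called *$\beta$-summable* if $\sum_{y\in Gx}|\eta_y'(x)|^\beta<\infty$, where $\eta_y$ is a local transfer taking $x$ to $y$. Each such orbit carries exactly one $G$-conformal measure of exponent $\beta$. Every atom of a $G$-conformal measure lies on such an orbit.
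* For non-atomic measures, $G$-conformality is equivalent to conformality in Sullivan's sense. A $G$-conformal measure with no mass at the critical values is conformal in Sullivan's sense.
* Each $\beta$-KMS state is uniquely a convex combination of a state given by a non-atomic conformal measure and of states attached to $\beta$-summable orbits. The states attached to an orbit correspond to the states of the $C^*$-algebra of its isotropy group, which is abelian.

In particular, $\beta\in\operatorname{Spec}(R)$ if and only if there is a $G$-conformal measure of exponent $\beta$.

**(F2) Tree pressure** [Prz, PRS]. For $\beta>0$ put
$$L_n(x)=\sum_{R^ny=x}|(R^n)'(y)|^{-\beta}.$$
For $x$ outside a set of Hausdorff dimension zero, $\limsup\frac1n\log L_n(x)$ is the supremum of the pressures of $-\beta\log|R'|$ on the expanding repellers in $J$. By Bowen's formula, this is at most $0$ when $\beta\ge\delta$.

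**(F3) Subhyperbolic maps** [M2]. Such a map has a non-atomic conformal probability measure of exponent $\delta$. Every other conformal probability measure on $J$ of positive exponent is concentrated on the backward orbits of the critical points.

**(F4) Backward contraction.** Write $B_t=\{|z|<t\}$. A *pullback of $V$ of order $n$* is a component of $f^{-n}(V)$. We say that $f=z^\ell+c$ satisfies **(H)** if $0\in J$ and the following two conditions hold.

* For each $r>1$ and all sufficiently small $\sigma>0$, every pullback $W$ of $f^{-1}(B(c,r\sigma))$ with $\operatorname{dist}(W,c)\le\sigma$ has diameter less than $\sigma$.
* For each neighbourhood $V$ of $0$ there are $C>0$ and $\lambda>1$ such that $|(f^n)'(x)|\ge C\lambda^n$ whenever $x\in J$ and $x,\dots,f^{n-1}x\notin V$.

By compactness, the second condition is equivalent to expansion on the set of points of $J$ that never enter $V$. The sufficient conditions for (H) stated in §1 are due to Rivera-Letelier [RL] and to Li and Shen [LS], the latter using [KS]; see [RS, §2]. Under (H), $\delta=\operatorname{HD}(J)$ and there is a non-atomic conformal measure of exponent $\delta$ [RS].

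**(F5) Quadratic polynomials.** If $f_{c_0}^q(0)$ is a repelling fixed point with continuation $p(c)$, then $f_c^q(0)-p(c)$ has a simple zero at $c_0$ [DH]. If $f_c$ is infinitely renormalizable, the closure of its critical orbit contains no periodic point [M1, Theorem 8.1].

## 3. Proof of Theorem A

**Lemma 1.** *A $G$-conformal measure $m$ of exponent $\beta$ has either finite support or full support. In the second case $\beta\ge\delta$.*

*Proof.* Suppose $m(U)=0$ for a nonempty open set $U\subset J$. Choose $n$ with $R^n(U)=J$. Every point of $J$ other than a critical value of $R^n$ then has a null neighbourhood, so the support is finite.

Suppose the support is full, and let $X$ be a compact invariant expanding set. For $x\in X$, a disc of fixed radius about $R^nx$ pulls back to $x$ with bounded distortion. Such discs have measure bounded below. Hence
$$m(B(x,C\rho_n))\ge C^{-1}\rho_n^\beta,\qquad \rho_n=|(R^n)'(x)|^{-1}\to0.$$
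This is impossible for $\beta<0$. For $\beta>0$, the Vitali covering lemma gives $\operatorname{HD}(X)\le\beta$. ∎

**Proposition 2.** *If $R$ is not subhyperbolic, there is a $G$-conformal measure of every exponent $\beta\ge\delta$.*

*Proof.* We use the Patterson–Sullivan construction with a moving base point; compare [AL]. Its limits need not be $G$-conformal, because mass can concentrate at critical points. We show that either this concentration is absent or there is a summable orbit.

*The base points.* If there is a parabolic periodic point, call it $v$. Otherwise $J$ contains a critical point that is not preperiodic. Choose $v$ so far along its orbit that the forward orbit of $v$ contains no critical point, and every critical point in the grand orbit of $v$ eventually maps to $v$.

Let
$$e=\max\{\operatorname{val}(R^n,y): n\ge0,\ R^ny=v\}.$$
This is finite, since an orbit in $J$ meets each critical point at most once. In the non-parabolic case $e\ge2$.

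Nonempty open subsets of $J$ have positive Hausdorff dimension. So we can choose $x_k\to v$ in $J$, outside the exceptional set of (F2) and outside the grand orbits of all critical and periodic points. Put
$$\varepsilon_k=\operatorname{dist}(x_k,v),\qquad M_k=\varepsilon_k^{-\beta(1-1/e)}.$$

Suppose $R^ny=v$ with valency $j$. Define $a(n,y)>0$ by
$$\operatorname{dist}(R^nz,v)\sim a(n,y)\operatorname{dist}(z,y)^j\qquad(z\to y).$$
The point $x_k$ has $j$ preimages under $R^n$ near $y$, and at each of them $|(R^n)'|\sim j\,a(n,y)^{1/j}\varepsilon_k^{1-1/j}$. Therefore, for each $n$,
$$\frac{L_n(x_k)}{M_k}\longrightarrow b_n:=e^{1-\beta}\sum_{\substack{R^ny=v\\ \operatorname{val}(R^n,y)=e}}a(n,y)^{-\beta/e}<\infty.\tag{2}$$

*Case 1: $\sum b_n=\infty$.* This includes the parabolic case. Indeed, if $v$ has period $q$, then $a(n+q,y)=a(n,y)$, so $b_{n+q}\ge b_n$; and some $b_n$ is positive.

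By (F2), $\sum_n\lambda^nL_n(x_k)<\infty$ for $0<\lambda<1$. Choose $\lambda_k\uparrow1$ and put
$$\nu_k=\sum_{n\ge0}\lambda_k^n\sum_{R^ny=x_k}|(R^n)'(y)|^{-\beta}\,\mathrm{Dirac}_y,\qquad Z_k=\nu_k(J).$$
By (2) and Fatou's lemma, $Z_k/M_k\to\infty$. So $L_n(x_k)/Z_k\to0$ for each $n$.

Let $\eta:U\to V$ be a local transfer with $R^a=R^b\circ\eta$. For $n\ge a$ it maps $U\cap R^{-n}(x_k)$ bijectively onto $V\cap R^{-(n-a+b)}(x_k)$. For $\varphi\in C_c(V)$, the chain rule gives
$$\Big|\int\varphi\,d\nu_k-\lambda_k^{b-a}\int(\varphi\circ\eta)|\eta'|^\beta\,d\nu_k\Big|\le C_{\varphi,\eta}\sum_{n<\max(a,b)}L_n(x_k)=o(Z_k).$$
Thus every weak limit of $\nu_k/Z_k$ is $G$-conformal.

*Case 2: $\sum b_n<\infty$.* Now $v$ is not preperiodic and $e\ge2$. Let $O$ be the set of points that map to $v$ with valency $e$. By (F1), $O$ is contained in a single $G$-orbit, which is consistent.

Every point $y'$ of that orbit satisfies $\lim_n\operatorname{val}(R^n,y')=e\ge2$. So $y'$ maps to a critical point in the grand orbit of $v$. It therefore maps to $v$, necessarily with valency $e$. Hence $O$ is the whole orbit.

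Let $y,y'\in O$ reach $v$ at times $n,n'$. Take $\eta$ with $\eta(y)=y'$ and $R^n=R^{n'}\circ\eta$. Then
$$|\eta'(y)|^e=a(n,y)/a(n',y').$$
So $\sum b_n<\infty$ says exactly that $O$ is $\beta$-summable, and (F1) supplies the measure. ∎

*Proof of Theorem A.* A finite consistent orbit is $\beta$-summable for every $\beta$. Together with Lemma 1, Proposition 2 and (F1), this gives cases 2 and 3 and the description for $\beta<\delta$.

Let $R$ be subhyperbolic, and suppose it has a summable orbit. The points of this orbit are not preperiodic, so their grand orbit contains no critical point. The $G$-orbit is then the whole grand orbit. Its measure is conformal in Sullivan's sense, and has positive exponent by Lemma 1. This contradicts (F3). So there are no summable orbits, and in particular no finite consistent ones. Case 1 now follows from (F1), (F3) and Lemma 1.

Finally, let $F$ be a finite $G$-orbit for $f=z^\ell+c$. Then $c\in F$, since otherwise $f^{-1}(F)\subset F$ and $\ell\,\#F\le\#F$. Thus $c\in J$, so $0$ is not periodic, and the forward orbit of $c$ lies in $F$. Hence $0$ is preperiodic and $f$ is subhyperbolic. ∎

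## 4. Proof of Theorem B

Let $f$ be as in Theorem B. By the last paragraph there are no finite $G$-orbits, so all $G$-conformal measures have full support. They exist exactly for $\beta\ge\delta$. Fix such a $\beta$.

Put $x_k=f^k(0)$ and $\mathcal Y=\bigcup_{n\ge0}f^{-n}(0)$. For $y\in\mathcal Y$, let $n(y)$ be the unique $n$ with $f^ny=0$. Define
$$w(y)=|(f^{n(y)})'(y)|^{-1},\qquad P(\beta)=\sum_{y\in\mathcal Y}w(y)^\beta.$$
By (F1), $\mathcal Y$ is the $G$-orbit of $0$. It is $\beta$-summable if and only if $P(\beta)<\infty$.

We write $|W|$ for the diameter of $W$. A pullback $W$ of order $n$ of a simply connected domain is simply connected. We call it *univalent* if $f^n|_W$ is univalent. This happens exactly when $0\notin f^j(W)$ for all $0\le j<n$.

### 4.1 Neighbourhoods of the critical point

The constructions in this subsection follow ideas of [RL] and [RS]. We prove the versions we need.

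**Lemma 3.** *Let $0<\varepsilon<1$. For all small $s$, every pullback $W$ of $B_s$ of positive order that meets $B_s$ satisfies $|W|\le\varepsilon s$.*

*Proof.* Put $Q=8/\varepsilon$. Apply backward contraction with $\sigma=(\theta s)^\ell$, for $\theta=1$ and $\theta=\varepsilon/4$. For small $s$, it shows that a pullback of $B_{Qs}$ of positive order that meets $B_{\theta s}$ lies in $B_{2\theta s}$.

We use induction on the order $n$ of $W$. Let $W'\supset W$ be the corresponding pullback of $B_{Qs}$, so that $W'\subset B_{2s}$. If $W'$ is univalent, the Schwarz lemma gives $|W|\le8s/Q=\varepsilon s$.

Otherwise $0\in f^j(W')$ for some $j<n$, and then $f^j(W)\subset B_{\varepsilon s/2}$. If $j=0$ we are done. If $j>0$, then $W$ lies in a pullback of $B_s$ of order $j$, and the induction hypothesis applies. ∎

Fix $K\ge8$, depending only on $\ell$, with the following property.

> **(K)** If $\Omega$ is bounded and simply connected, and $F:\Omega\to B_{Kt}$ is proper and holomorphic of degree at most $\ell^2$, then each connected subset of $F^{-1}(B_{2t})$ has diameter at most $|\Omega|/2$.

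Such a $K$ exists because $F$ has fewer than $\ell^2$ critical values. Some round subannulus of $\{2t<|z|<Kt\}$ avoids them and lifts to an annulus in $\Omega$ that surrounds the given subset and has modulus at least $\log(K/2)/(2\pi\ell^4)$.

**Lemma 4.** *For all small $t$ there is a simply connected domain $V$, with $B_t\subset V\subset B_{2t}$, such that every pullback of $B_{Kt}$ of positive order that meets $V$ lies in $V$ and has diameter at most $t/100$.*

*Proof.* Let $\Omega_N=\bigcup_{n=1}^Nf^{-n}(B_{Kt})$, with $\Omega_0=\emptyset$. We show by induction on $N$ that each component $X$ of $\Omega_N$ meeting $B_{Kt}$ has $|X|\le t/100$.

Let $n\geq1$ be the least order of the pullbacks that make up $X$. Then $f^n(X)$ is a connected subset of $B_{Kt}\cup\Omega_{N-n}$ containing $B_{Kt}$. By induction it lies in $B_{2Kt}$. Lemma 3, with $s=2Kt$ and $\varepsilon=1/(200K)$, gives the claim.

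The same bound follows for $\Omega=\bigcup_N\Omega_N$. Take the component of $B_t\cup\Omega$ containing $0$, and fill in its holes to obtain $V$. ∎

Put $t_i=4^{-i}$, and let $V_i$ be the corresponding domain, for all $i$ at least some $i_0$. Note that $V_{i+1}\subset B_{t_i/2}$. Lemma 4 has the following consequence.

> **(L)** If $n\ge0$ is the first time with $f^nx\in V_i$, then the inverse branch $g$ of $f^n$ taking $f^nx$ to $x$ is univalent on $B_{Kt_i}$.

Indeed, none of the pullbacks of positive order along this orbit can meet $V_i$. We call $g(V_i)$ a *landing domain* of $V_i$. All its points have the same first entry time, so distinct landing domains are disjoint.

A *child* of $V_i$ is a pullback $Y\ni0$ of $V_i$, of some order $k\ge1$, such that $f(Y)$ is univalent. Then $f^k:Y\to V_i$ has degree $\ell$, and
$$|f(Y)|\asymp|Y|^\ell,\qquad |Y|\le t_i/100,\qquad Y\subset V_{i+1}.$$
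Let $k_i$ be the least $k\ge1$ with $x_k\in V_i$. If there is no such $k$, then $V_i$ has no children. Otherwise (L), applied to $c$, shows that its first child has order $k_i$.

**Lemma 5.** *If $Y,\tilde Y$ are children of $V_i$ of orders $k<\tilde k$, then $|\tilde Y|\le|Y|/2$.*

*Proof.* Let $k'\le\tilde k$ be the first time after $k$ with $x_{k'}\in V_i$. Let $Y'\ni0$ be the pullback of $B_{Kt_i}$ of order $k'$. Lemma 4 gives $f^k(Y')\subset V_i$, so $Y'\subset Y$.

By (L) applied to $x_{k+1}$, the degree of $f^{k'}$ on $Y'$ is at most $\ell^2$. Lemma 4 also gives $f^{k'}(\tilde Y)\subset V_i\subset B_{2t_i}$. Now apply (K). ∎

### 4.2 Uniqueness of the measure

The first-entry argument used here is a standard one; compare [Pra].

**Proposition 6.** *There is exactly one $G$-conformal measure $m$ of exponent $\beta$. It is concentrated on $\mathcal Y$ if $P(\beta)<\infty$, and it is non-atomic otherwise.*

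*Proof. Almost every point enters each $V_i$.* The set $E$ of points of $J$ that never enter $V_i$ is compact, forward invariant and expanding. It is nowhere dense in $J$, because $\mathcal Y$ is dense. Since $m$ has full support, $\inf_{z\in J}m(B(z,r)\setminus E)>0$ for each $r>0$.

Pulling back discs of fixed radius with bounded distortion shows that no point of $E$ is an $m$-density point of $E$. The Besicovitch density theorem gives $m(E)=0$.

*Landing domains shrink uniformly as $i\to\infty$.* By Koebe's theorem, a landing domain $U$ contains a disc centred in $J$ of radius comparable to $|U|$. If the claim failed, one fixed disc meeting $J$ would be mapped into $V_i$ by some $f^{n_i}$ for infinitely many $i$. No subsequence of $(n_i)$ can be constant, because $|V_i|\to0$. Nor can $n_i\to\infty$, because the disc contains escaping points.

*Uniqueness.* For each landing domain $U=g(V_i)$, Koebe's theorem gives
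$$m(U)\asymp|g'(0)|^\beta m(V_i),$$
with constants depending only on $\beta$. Also $\sum_Um(U)=1$. Hence any two $G$-conformal measures $m,m'$ of exponent $\beta$ satisfy $m(U)\ge C^{-1}m'(U)$, with $C=C(\beta)$. Since landing domains shrink, regularity gives $m\ge C^{-1}m'$.

Let $s$ be maximal with $m\ge sm'$. If $s<1$, the same inequality applied to $(m-sm')/(1-s)$ contradicts maximality. So $m=m'$.

*Atoms.* If $P(\beta)<\infty$, uniqueness shows that $m$ is the measure on $\mathcal Y$. Otherwise $m$ has no atom in $\mathcal Y$.

Suppose $x\notin\mathcal Y$ is an atom. Its forward orbit enters every $V_i$, so it is infinite and accumulates at $0$. Since $m(\{f^nx\})=|(f^n)'(x)|^\beta m(\{x\})$, we get $(f^n)'(x)\to0$.

Let $z\in V_i\setminus V_{i+1}$ be a point of this orbit, and let $f^rz$ be its first return to $V_i$. The corresponding pullback of $B_{Kt_i}$ at $z$ has diameter at most $t_i/100$, while $|z|\ge t_i/4$. So it omits $0$, and it is univalent by (L) applied to $f(z)$. The Schwarz lemma gives $|(f^r)'(z)|>1$. Repeating this from $f^rz$ onwards contradicts $(f^n)'(x)\to0$. ∎

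### 4.3 Convergence of the Poincaré series

For $a\ge i_0$ put
$$\Theta_a=\sum_{i\ge a}\ \sum_{Y\text{ child of }V_i}\big(|Y|/t_i\big)^\beta.$$
Let $\mathcal K$ be the set of the first entry times $k_i$.

**Proposition 7.** *The following are equivalent:*
$$\text{(i) }\sum_{k\ge0}D_k^{-\beta/\ell}<\infty;\qquad\text{(ii) }\sum_{k\in\mathcal K}D_k^{-\beta/\ell}<\infty;\qquad\text{(iii) }\Theta_{i_0}<\infty.$$
*They all hold if $P(\beta)<\infty$.*

*Proof.* Clearly (i) implies (ii). For $k=k_i$, let $g$ be the inverse branch of $f^{k-1}$ on $B_{Kt_i}$ with $g(x_k)=c$. By Koebe's theorem,
$$|g'|\asymp D_{k-1}^{-1}=\ell|x_k|^{\ell-1}D_k^{-1}\quad\text{on }B_{2t_i}.\tag{3}$$

*$P(\beta)<\infty$ implies (ii).* Choose $y$ with $f(y)=g(0)$. Then $n(y)=k$, and
$$|y|^\ell=|g(0)-g(x_k)|\le C|x_k|/D_{k-1}.$$
Hence
$$w(y)^{-1}=\ell|y|^{\ell-1}/|g'(0)|\le C\big(|x_k|^{\ell-1}D_{k-1}\big)^{1/\ell}\le CD_k^{1/\ell}.$$
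Different $k\in\mathcal K$ give different points $y$, so (ii) follows.

*(ii) implies (iii).* The first child of $V_i$ is $f^{-1}(g(V_i))$. By (3) and Lemma 5,
$$\sum_{Y\text{ child of }V_i}(|Y|/t_i)^\beta\le C\,D_{k_i}^{-\beta/\ell}\big(|x_{k_i}|/t_i\big)^{\beta(\ell-1)/\ell}.$$
For fixed $k$, the indices $i$ with $k_i=k$ satisfy $t_i>|x_k|/2$. Summing a geometric series bounds their total contribution by $CD_k^{-\beta/\ell}$.

*(iii) implies (i).* Fix a large $a$, and let $T=\{k\ge0:x_k\in V_{a+1}\}$. Given $k\in T\setminus\{0\}$, let $i\ge a$ be maximal with $x_k\in V_{i+1}$. Then
$$|x_k|\ge t_i/16,\qquad B(x_k,t_i/2)\subset V_i.$$

Pull $V_i$ back along $x_k,x_{k-1},\dots,x_0$. Let $j<k$ be the largest index for which the pullback at $x_j$ contains $0$; such an index exists because $x_0=0$. This pullback is a child $Y$ of $V_i$, so $j\in T$. The Schwarz lemma for the inverse branch $V_i\to f(Y)$ gives
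$$\frac{D_k}{D_j}=\ell|x_k|^{\ell-1}\,|(f^{k-j-1})'(x_{j+1})|\ge C^{-1}(t_i/|Y|)^\ell.$$

The triple $(j,i,Y)$ determines $k$. So $S_N=\sum_{k\in T,\,k\le N}D_k^{-\beta/\ell}$ satisfies
$$S_N\le1+C\Theta_aS_N,$$
with $C$ independent of $a$. For large $a$ this gives $S_N\le2$ for all $N$.

Finally, if $k\in T$ and $k+1,\dots,k+r\notin T$, then (H) gives $D_{k+r}\ge C\lambda^rD_k$. Thus the full series converges. ∎

**Proposition 8.** *If $\beta>\delta$ and $\Theta_{i_0}<\infty$, then $P(\beta)<\infty$.*

*Proof.* Fix $a$ with $64^\beta\ell\,\Theta_a\le\frac12$. For $y\in\mathcal Y$, let $W_i(y)$ be the pullback of $V_i$ of order $n(y)$ containing $y$. Call $y$ *good* if $W_a(y)$ is univalent, and in that case let $g_y:V_a\to W_a(y)$ be the inverse branch.

*Step 1: the sum $\Gamma=\sum_{y\text{ good}}w(y)^\beta$ is finite.*

Among good points, $w(y)\to0$ as $n(y)\to\infty$. Otherwise Koebe's theorem would give a disc meeting $J$ that infinitely many iterates map into $V_a$. This is impossible, since the disc contains escaping points.

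Put $U_y=g_y(B_{t_a/2})$, and let $\mu$ be the $G$-conformal measure of exponent $\delta$. Then $\mu(U_y)\asymp w(y)^\delta$.

Fix $p\in\mathbb Z$ and consider the good points with $2^{-p-1}<w(y)\le2^{-p}$. Suppose two of them satisfy $U_y\cap U_{y'}\ne\emptyset$ and $n(y)<n(y')$. Then $y''=f^{n(y)}(y')$ is good. The chain rule at a common point, together with Koebe's theorem, gives
$$w(y'')\asymp w(y')/w(y)\asymp1.$$
So $n(y')-n(y)=n(y'')$ is bounded independently of $p$. Distinct sets $U_y$ of the same order are disjoint.

These sets therefore have bounded overlap, and the sum of $w(y)^\delta$ over the points considered is bounded independently of $p$. Since $w$ is bounded on good points and $\beta>\delta$, summing over $p$ gives $\Gamma<\infty$.

*Step 2: a recursion for all pullbacks.* Put
$$F_N=\sup_{i>a}\ t_i^{-\beta}\sum_{n(y)\le N}|W_i(y)|^\beta,$$
so that $F_0\le4^\beta$. Fix $N\ge1$ and $i>a$. By Koebe's theorem, the good points contribute at most $C\Gamma$.

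Let $y$ not be good, with $n(y)\le N$. Let $j\in[a,i-1]$ be maximal such that $W_j(y)$ is not univalent. Then
$$|W_i(y)|/t_i\le16\,|W_j(y)|/t_j.\tag{4}$$
For $j=i-1$ this follows from inclusion. For $j<i-1$ it follows from the Schwarz lemma for the inverse branch $B_{t_{j+1}}\to W_j(y)$.

Let $n'<n(y)$ be maximal with $0\in Y:=f^{n'}(W_j(y))$. Then $Y$ is a child of $V_j$. Let $i'$ be maximal with $t_{i'}>|Y|$. Then
$$i'>a,\qquad Y\subset V_{i'},\qquad t_{i'}\le4|Y|.$$
So $W_j(y)$ lies in a pullback $W'$ of $V_{i'}$ of order $n'\le N-1$.

Fix the data $(j,Y,n',W')$. There are at most $\ell$ possibilities for $f^{n'}(y)$, and hence at most $\ell\deg(f^{n'}|_{W'})$ possibilities for $y$. Since $0$ is not a critical value of any iterate, this degree equals the number of $y'\in\mathcal Y$ with $n(y')=n'$ and $W_{i'}(y')=W'$.

By (4), the points that are not good therefore contribute at most
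$$16^\beta\ell\sum_{j\ge a}\sum_{Y\text{ child of }V_j}t_j^{-\beta}(4|Y|)^\beta F_{N-1}=64^\beta\ell\,\Theta_aF_{N-1}.$$
Thus $F_N\le C\Gamma+\frac12F_{N-1}$, and $\sup_NF_N<\infty$.

For each $y$ we have $\liminf_{i\to\infty}|W_i(y)|/t_i\ge w(y)$. Hence $P(\beta)\le\sup_NF_N<\infty$. ∎

*Proof of Theorem B.* By (F4) and Proposition 6, $P(\delta)=\infty$. By Propositions 7 and 8, $P(\beta)<\infty$ is therefore equivalent to (1).

If (1) fails, Proposition 6 and (F1) give a unique KMS state, and it is non-atomic.

If (1) holds, the extremal KMS states correspond to the characters of the isotropy group at $0$. That group consists of the germs $z\mapsto\omega z$ with $\omega^\ell=1$, so there are $\ell$ characters. The automorphism $\xi$ multiplies them by the character $\omega\mapsto\omega$, which generates the dual group. ∎

## 5. Proof of Theorem C

Let $f_c(z)=z^2+c$ and $\alpha=b/2>1$. Put
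$$S(c)=\sum_{n\ge0}D_n(c)^{-\alpha}.$$
Take a small open disc $\Delta$ about $-2$ on which the fixed point $p(c)$ near $2$ is holomorphic and has multiplier $|\lambda_c|\ge3$. Call $c\in\Delta$ *admissible* if $f_c^q(0)=p(c)$ for some $q$. In that case $S(c)<\infty$. The parameter $-2$ is admissible.

The next lemma creates one dip of prescribed size in the sequence $(D_n)$ while barely increasing $S$. It uses the rescaling that produces small Mandelbrot sets near Misiurewicz parameters [DH].

**Lemma 9.** *Let $c_0$ be admissible and $M\ge100$. There are admissible parameters $c$ arbitrarily close to $c_0$, with arbitrarily large integers $n$, such that*
$$D_n(c)<5M,\qquad S(c)\le(1+2M^{-\alpha})S(c_0).$$

*Proof. Coordinates.* Let $\Psi_c$ be the entire linearizing map:
$$\Psi_c(0)=p(c),\qquad\Psi_c'(0)=1,\qquad f_c(\Psi_c(u))=\Psi_c(\lambda_cu).$$
Choose $u_0$ with $\Psi_{c_0}(u_0)=0$. Then $u_0\ne0$. Write $\lambda=\lambda_{c_0}$. Since $0$ is not a critical value of any iterate of $f_{c_0}$,
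$$\Psi_{c_0}'(\lambda^{-j}u_0)\ne0\qquad(j\ge0).\tag{5}$$

Let $f^q_{c_0}(0)=p(c_0)$. For $(c,\zeta)$ near $(c_0,0)$, define $h_c$ by
$$f_c^{q-1}(c+\zeta)=\Psi_c(h_c(\zeta)),\qquad h_{c_0}(0)=0.$$
Then $h_{c_0}'(0)\ne0$. By (F5), $\tau=\frac{d}{dc}h_c(0)\big|_{c_0}\ne0$.

For a large integer $k$, choose $N$ such that
$$A:=\lambda^Nh_{c_0}'(0)\Psi_{c_0}'(u_0)\quad\text{satisfies}\quad M^{2^k}\le|A|<|\lambda|M^{2^k}.$$
Put $n=q+N$ and $\Phi(\zeta)=\Psi_c(\lambda_c^Nh_c(\zeta))$, so that $f_c^n(z)=\Phi(z^2)$. All limits below are as $k\to\infty$.

Write $c=c_0+s\lambda^{-N}/\tau$. Locally uniformly in $s$,
$$(\lambda_c/\lambda)^N\to1,\qquad\lambda_c^Nh_c(0)\to s,\qquad\Phi(0)\to\Psi_{c_0}(s).$$
Since $u_0$ is a simple zero of $\Psi_{c_0}$, for $|v|\le2M$ we can choose $s=u_0+o(1)$, continuously in $v$, so that $\Phi(0)=v/A$. This makes $c$ a function of $v$. All the estimates below are uniform in $v$.

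On the disc $|\zeta|\le|A|^{-5/4}$ we have
$$\lambda_c^Nh_c(\zeta)=u_0+o(1),\qquad\Phi'(\zeta)=A(1+o(1)).\tag{6}$$
So $\Phi$ is univalent there. For $|u|\le|A|^{2/3}$ its inverse is defined at $u/A$, and
$$A^2\Phi^{-1}(u/A)=(u-v)(1+\theta(u,v)),\tag{7}$$
where $\theta$ is continuous and uniformly $o(1)$.

*Choosing the parameter.* The zero $\zeta_*$ of $h_c$ near $0$ satisfies
$$A\zeta_*\to-u_0\Psi_{c_0}'(u_0)\ne0.$$
Hence $A^2\zeta_*=v_k^2$ for some $v_k=M^{2^{k-1}}\exp(\epsilon_k)$, where $\epsilon_k$ is continuous in $v$ and $|\epsilon_k|\le E$, with $E$ independent of $k$.

For $i=k-1,\dots,1$ define $v_i=M^{2^{i-1}}\exp(\epsilon_i)$ by
$$\epsilon_i=\tfrac12\Big(\epsilon_{i+1}+\log(1-v/v_{i+1})+\log\big(1+\theta(v_{i+1},v)\big)\Big),$$
using principal logarithms. For large $k$, downward induction gives
$$|\epsilon_i|\le2^{i-k}E+\tfrac1{10}.$$
Indeed, this bound at $i+1\ge2$ gives $M^2/2\le|v_{i+1}|=O(|A|^{1/2})$. So (7) applies and $|v/v_{i+1}|\le1/25$. The two logarithms then contribute at most $1/20$ to $|\epsilon_i|$.

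In particular, $|v_i|\ge0.8M$ for all $i$, and $|v_1|\le2M$. By Brouwer's theorem, the continuous map $v\mapsto v_1$ has a fixed point in $\{|v|\le2M\}$. Take the corresponding parameter $c$.

Put $z_0=0$ and $z_i=v_i/A$. By (7) and $v_1=v$, we have $f_c^n(z_i)=z_{i+1}$ for $0\le i<k$. Also $z_k^2=\zeta_*$, so $f_c^q(z_k)=p(c)$. Thus $c$ is admissible.

*Derivatives.* By (6), for $0\le i<k$,
$$D_{(i+1)n}/D_{in}=2|z_{i+1}|\,|\Phi'(z_i^2)|=2|v_{i+1}|(1+o(1)).$$
So $D_n<5M$, and $D_{in}\ge M^i$ for $0\le i\le k$. Moreover
$$S(c)=\sum_{i=0}^kD_{in}^{-\alpha}\,T_i,\qquad T_i=\sum_r|(f_c^r)'(c+z_i^2)|^{-\alpha},$$
where $r$ runs over $0\le r<n$ if $i<k$, and over all $r\ge0$ if $i=k$.

For $r\ge q-1$,
$$(f_c^r)'(c+z_i^2)=\Psi_c'\big(\lambda_c^{r+1-q}h_c(z_i^2)\big)\,\lambda_c^{r+1-q}\,h_c'(z_i^2).$$
The argument of $\Psi_c'$ is $0$ if $i=k$. Otherwise it is $\lambda_c^{-j}(u_0+o(1))$, with $j=n-1-r\ge0$. By (5) and $\Psi_c'(0)=1$, the factor $\Psi_c'$ is uniformly bounded away from zero.

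So the $r$-th term of $T_i$ is at most $C3^{-\alpha r}$. For fixed $r$ it tends to $D_r(c_0)^{-\alpha}$, uniformly in $i$. Hence $T_i\to S(c_0)$ uniformly in $i$, and
$$S(c)\le\frac{S(c_0)+o(1)}{1-M^{-\alpha}}\le(1+2M^{-\alpha})S(c_0)$$
for large $k$. ∎

*Proof of Theorem C.* Put $M_j=100\,(j\log^2(j+2))^{1/\alpha}$ for $j\ge1$. Then $\sum_jM_j^{-s}<\infty$ if and only if $s\ge\alpha$.

Start from $c_0=-2$ and apply Lemma 9 repeatedly. We obtain admissible parameters $c_j$, increasing integers $n_j$, and nested closed discs $\Delta_j\subset\Delta$ centred at $c_j$, with radii tending to $0$, such that
$$S(c_j)\le(1+2M_j^{-\alpha})S(c_{j-1}).$$
We take $\Delta_j$ so small that every $c\in\Delta_j$ has the following properties:

* $D_{n_j}(c)<5M_j$;
* all cycles in $\mathbb C$ of period at most $j$ are repelling;
* the critical orbit comes within distance less than $1/j$ of $p(c)$.

This is possible because these are open conditions that hold at $c_j$.

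Let $c=\lim c_j$. By Fatou's lemma, $S(c)<\infty$. For $0<s<\alpha$,
$$\sum_nD_n(c)^{-s}\ge\sum_j(5M_j)^{-s}=\infty.$$
So $D_n(c)\to\infty$, and for $\beta>0$ the series $\sum D_n(c)^{-\beta/2}$ converges exactly when $\beta\ge b$.

The parameter $c$ lies in the Mandelbrot set and all cycles of $f_c$ in $\mathbb C$ are repelling, so $0\in J$. The point $0$ is not preperiodic, since $D_n(c)$ does not grow exponentially. The closure of the critical orbit contains $p(c)$, so $f_c$ is at most finitely renormalizable by (F5).

By (F4), $f_c$ satisfies (H). Since $\delta\le2<b$, Theorem B gives the stated phase diagram. ∎
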